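\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[margin=2.9cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tip}{\mathrm{tip}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Elementary barriers for whole-plane SLE]{Elementary barriers for the integral means spectrum of whole-plane SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beliaev, Duplantier and Zinsmeister \cite{BDZ} on the average integral means spectrum of bounded whole-plane SLE, with and without the contribution of the tip, for all $\kappa>0$ and all real moment orders. The hypergeometric boundary solutions of the earlier proofs are replaced by three kinds of elementary functions: a power, a sum of two powers, and a power multiplied by an exponential. All three are handled by a single algebraic identity.
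\end{abstract}

\maketitle

\section{Introduction}

The integral means spectrum of a conformal map measures how fast the moments of its derivative grow near the boundary, and thereby encodes the multifractal properties of harmonic measure. Schramm--Loewner Evolution (SLE) \cite{Schramm} provides one of the few families of fractals for which it is known explicitly. The bulk spectrum was predicted by Duplantier \cite{Duplantier}, and that of the tip by Hastings \cite{Hastings}. Almost sure versions were later proved in Refs.~\cite{GMS} and \cite{JVL}, respectively.

The rigorous study of the \emph{average} spectrum began with Beliaev and Smirnov \cite{BS}. They derived a parabolic equation for the moments of the derivative, and built sub- and super-solutions from a hypergeometric solution of its restriction to the unit circle. Following work on the unbounded version of whole-plane SLE \cite{DNNZ,LY}, it was noticed that this boundary solution changes sign below a certain negative moment order $t_1$. Beliaev, Duplantier and Zinsmeister \cite{BDZ} repaired the argument by adding a power law to it, and proved that a different spectrum takes over below $t_1$ when the tip is left out. Their proof follows the sign of the hypergeometric function through successive ranges of moments, compares four error terms in three regions, and treats an exceptional set of moments separately. The extensions to mixed moments in Refs.~\cite{DHLZ,Ho} develop the same method.

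The purpose of this article is to show that the boundary equation need not be solved at all. There are two natural power laws in the problem. Each fails to be a solution by a single term of known sign, which immediately gives half of the required inequalities (Section~\ref{sec:powers}). For negative moments, the other half holds because each power law, suitably adjusted, dominates wherever the error of the other one matters. For positive moments, it follows from an exponential correction. These two constructions, Lemmas~\ref{lem:sum} and \ref{lem:exp}, are the new part of the proof. The threshold $t_1$ plays no role in them, and appears only when two exponents are compared in Section~\ref{sec:phase}.

Several ingredients are borrowed. The comparison with sub- and super-solutions and the use of convexity for large moments come from Ref.~\cite{BS}, and the idea of adding the second power law comes from Ref.~\cite{BDZ}. The action of the differential operator on powers, with the three polynomials \eqref{eq:ABC} and the symmetry of $\beta(\gamma)$, is that of Refs.~\cite{DNNZ,DHLZ}; we recompute it in variables in which it is shorter. Stopping the backward flow at a fixed distance from the boundary is in the spirit of Refs.~\cite{RS,Lawler07}. It spares us the derivation of an equation for the moments themselves. Apart from the construction of whole-plane SLE, the proof relies only on It\^o's formula and a classical distortion theorem.

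\subsection{Definitions and Statements}
Let $\D_-=\{z\in\C:|z|>1\}$. We use $s$ for Loewner time and $t$ for the moment order.

\begin{definition}
Let $\kappa>0$ and $\xi(s)=\exp(i\sqrt\kappa B_s)$, where $(B_s)_{s\in\R}$ is a two-sided Brownian motion with $B_0=0$. The \emph{exterior whole-plane} SLE$_\kappa$ is the solution of
\begin{equation}\label{eq:SLE}
\partial_s g_s(z)=g_s(z)\,\frac{\xi(s)+g_s(z)}{\xi(s)-g_s(z)},\qquad
\lim_{s\to-\infty}e^sg_s(z)=z,\quad z\neq0.
\end{equation}
\end{definition}

The map $g_s$ sends $\C\setminus K_s$ conformally onto $\D_-$, where the compact sets $K_s$ increase with $s$, and $g_s(z)=e^{-s}z+O(1)$ at infinity \cite[Section 4.3]{Lawler05}. Put $\phi=g_0^{-1}$, so that the tip corresponds to $z=1$. For a measurable set $J\subset[-\pi,\pi]$ of positive measure, define
\[
F(z):=\E\big[|\phi'(z)|^t\big],\qquad
I_J(r,t):=\int_JF(re^{i\theta})\,d\theta,\qquad
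\bar\beta_J(t):=\limsup_{r\to1^+}\frac{\log I_J(r,t)}{-\log(r-1)}.
\]
The \emph{average integral means spectrum} is $\bar\beta_J$ for $J=[-\pi,\pi]$. It is described by the functions
\begin{align*}
\beta_{\tip}(t)&=-t-1+\frac14\Big(4+\kappa-\sqrt{(4+\kappa)^2-8\kappa t}\Big),\\
\beta_0(t)&=-t+\frac{4+\kappa}{4\kappa}\Big(4+\kappa-\sqrt{(4+\kappa)^2-8\kappa t}\Big),\\
\beta_1(t)&=-t-\frac12\big(1+\sqrt{1-2\kappa t}\big),\qquad
\beta_{\lin}(t)=t-\frac{(4+\kappa)^2}{16\kappa},
\end{align*}
and by the transition points $t_1<t_2<0<t_3$,
\[
t_1=-\frac{(4+\kappa)^2(8+\kappa)}{128},\qquad
t_2=-1-\frac{3\kappa}8,\qquad
t_3=\frac{3(4+\kappa)^2}{32\kappa}.
\]
We shall prove the following result, which is Theorem 1.2 of Ref.~\cite{BDZ}.

\begin{theorem}\label{thm:main}
i) For $J=[-\pi,\pi]$,
\[
\bar\beta_J(t)=
\begin{cases}
\beta_{\tip}(t),& t\le t_2,\\
\beta_0(t),& t_2\le t\le t_3,\\
\beta_{\lin}(t),& t_3\le t.
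\end{cases}
\]
ii) For every $J$ of positive measure that avoids a neighborhood of $\theta=0$,
\[
\bar\beta_J(t)=
\begin{cases}
\beta_1(t),& t\le t_1,\\
\beta_0(t),& t_1\le t\le t_3,\\
\beta_{\lin}(t),& t_3\le t.
\end{cases}
\]
In both cases, the upper limit that defines $\bar\beta_J$ is a limit.
\end{theorem}

\section{Differential operator}

For $z=e^{\rho+i\theta}\in\D_-$, set
\[
y:=\sinh\rho,\qquad c:=\cosh\rho,\qquad
v:=c-\cos\theta=\frac{|z-1|^2}{2|z|},\qquad w:=\frac{y^2}{v}.
\]
Since $c-1\le v\le c+1$ and $y^2=(c-1)(c+1)$, we have
\begin{equation}\label{eq:vw}
vw=y^2,\qquad\text{and}\qquad 0<v,w<3\quad\text{for } y\le1.
\end{equation}
We write $X\lesssim Y$ if $X/Y$ is bounded above in some annulus $0<y\le\delta\le 1$. The bound and $\delta$ may depend on $\kappa$, $t$ and the auxiliary parameter $\eps$ below. Consider the operator
\begin{equation}\label{eq:Lambda}
\Lambda:=\frac\kappa2\,\partial_\theta^2+\frac yv\,\partial_\rho-\frac{\sin\theta}v\,\partial_\theta+t\,\frac{c-v-w}{v},
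\end{equation}
which is that of Refs.~\cite{BS,BDZ} conjugated by $|z|^t$.

\begin{lemma}\label{lem:comparison}
Let $\psi$ be a positive $C^2$ function on $\D_-$, and let $0<\delta\le1$. If $\Lambda\psi\le0$ for $0<y\le\delta$, then $F\lesssim\psi$. If $\Lambda\psi\ge0$ for $0<y\le\delta$, then $F\gtrsim\psi$.
\end{lemma}

\begin{proof}
Fix $z$ in the annulus $0<y\le\delta$. For $s\ge0$, let $f_s=g_{-s}\circ\phi$ and $Z_s=f_s(z)/\xi(-s)=e^{\rho_s+i\theta_s}$. Then $Z_0=z$, and Eq.~\eqref{eq:SLE} gives
\begin{equation}\label{eq:flow}
\partial_s\log f_s(z)=\frac{Z_s+1}{Z_s-1}=\frac{y-i\sin\theta}{v},
\end{equation}
where, here and below, the coefficients are evaluated at $Z_s$. Thus $Z_s$ is the diffusion
\[
d\rho_s=\frac yv\,ds,\qquad d\theta_s=-\frac{\sin\theta}v\,ds-\sqrt\kappa\,dB_{-s}.
\]
Let $D_s=|zf_s'(z)/f_s(z)|$ be the modulus of the derivative of $\log Z_s$ with respect to $\log z$. The right-hand side of Eq.~\eqref{eq:flow} is holomorphic in $\rho+i\theta$, so differentiating that equation yields
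\[
\partial_s\log D_s=\partial_\rho\Big(\frac yv\Big)=\frac{c-w}v.
\]
By It\^o's formula, with $M_s:=(e^{-s}D_s)^t$, the process $M_s\psi(Z_s)$ has drift $M_s\Lambda\psi(Z_s)\,ds$.

Let $\tau$ be the time at which $Z_s$ reaches the circle $y=\delta$. As $y/v\ge y/(c+1)=\tanh(\rho/2)$, the process $\rho_s$ increases, and $\tau$ has a deterministic bound depending on $z$. Up to time $\tau$, $Z_s$ stays in a fixed compact subset of $\D_-$, so the stochastic integral has a bounded integrand and
\begin{equation}\label{eq:Ito}
\E\big[M_\tau\psi(Z_\tau)\big]=\psi(z)+\E\int_0^\tau M_s\,\Lambda\psi(Z_s)\,ds.
\end{equation}

The map $G=e^\tau g_{-\tau}^{-1}$ is univalent in $\D_-$, with $G(\zeta)=\zeta+O(1)$ at infinity. Every such map satisfies the distortion bounds \cite[Chapter 4]{Duren}
\[
1-|\zeta|^{-2}\le|G'(\zeta)|\le(1-|\zeta|^{-2})^{-1}.
\]
From $\phi=e^{-\tau}G\circ f_\tau$ we get
\[
|\phi'(z)|^t=|G'(f_\tau(z))|^t\,\Big|\frac{f_\tau(z)}z\Big|^t\,M_\tau .
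\]
Both $f_\tau(z)$ and $Z_\tau$ lie on the circle $y=\delta$. Hence the first two factors, as well as $\psi(Z_\tau)$, lie between positive deterministic constants that do not depend on $z$. The left-hand side of Eq.~\eqref{eq:Ito} is therefore comparable to $F(z)$, and the lemma follows.
\end{proof}

The action of $\Lambda$ on powers involves the three polynomials
\begin{equation}\label{eq:ABC}
\begin{aligned}
A(\gamma)&:=-\frac\kappa2\gamma^2+\gamma-t,\\
\beta(\gamma)&:=\kappa\gamma^2-\Big(2+\frac\kappa2\Big)\gamma+t,\\
C(\gamma)&:=-\frac\kappa2\gamma^2+\Big(2+\frac\kappa2\Big)\gamma-t.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:action}
For real $b$ and $\gamma$, the function $\psi=y^{-b}v^\gamma$ satisfies
\begin{equation}\label{eq:action}
v\,\frac{\Lambda\psi}\psi=A(\gamma)\,v+\big(\beta(\gamma)-b\big)\,c+C(\gamma)\,w.
\end{equation}
\end{lemma}

\begin{proof}
We have $y_\rho=c$, $v_\rho=y$, $v_\theta=\sin\theta$, $v_{\theta\theta}=c-v$, and $\sin^2\theta=v(2c-v-w)$. The four terms of Eq.~\eqref{eq:Lambda} thus contribute to $v\Lambda\psi/\psi$, in order,
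\begin{gather*}
\frac\kappa2\gamma(\gamma-1)(2c-v-w)+\frac\kappa2\gamma(c-v),\qquad \gamma w-bc,\\
-\gamma(2c-v-w),\qquad t(c-v-w).
\end{gather*}
Collecting the coefficients of $v$, $c$ and $w$ gives Eq.~\eqref{eq:action}.
\end{proof}

\section{Power-law barriers}\label{sec:powers}

\subsection{Exponents}
With $\gamma_{\lin}:=(4+\kappa)/(4\kappa)$, the polynomials \eqref{eq:ABC} obey
\begin{align}
\beta(\gamma)+2A(\gamma)&=-t-\frac\kappa2\gamma,&
\beta(\gamma)+2C(\gamma)&=-t+\Big(2+\frac\kappa2\Big)\gamma,\label{eq:linear}\\
C(\gamma)-A(\gamma)&=\Big(1+\frac\kappa2\Big)\gamma,&
\beta(\gamma)&=\beta_{\lin}+\kappa(\gamma-\gamma_{\lin})^2.\label{eq:square}
\end{align}
Let $\gamma_0$ be the smaller root of $C$, for $t\le t_3$, and $\gamma_1$ the larger root of $A$, for $t\le0$:
\[
\gamma_0=\frac{4+\kappa-\sqrt{(4+\kappa)^2-8\kappa t}}{2\kappa},\qquad
\gamma_1=\frac{1+\sqrt{1-2\kappa t}}\kappa>0.
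\]
By Eq.~\eqref{eq:linear}, the spectra of Theorem~\ref{thm:main} are
\begin{equation}\label{eq:spectra}
\begin{gathered}
\beta_0=\beta(\gamma_0)=-t+\Big(2+\frac\kappa2\Big)\gamma_0,\qquad
\beta_1=\beta(\gamma_1)=-t-\frac\kappa2\gamma_1,\\
\beta_{\tip}=\beta_0-2\gamma_0-1.
\end{gathered}
\end{equation}
The root $\gamma_0$ is strictly increasing in $t$, and substitution into $C(\gamma_0)=0$ shows that
\begin{equation}\label{eq:values}
\gamma_0(t_1)=-\frac{4+\kappa}8,\qquad\gamma_0(t_2)=-\frac12,\qquad\gamma_0(0)=0,\qquad\gamma_0(t_3)=\gamma_{\lin}.
\end{equation}

\subsection{Bounds given by a single power}
Define
\[
\psi_0:=y^{-\beta_0}v^{\gamma_0},\qquad\psi_1:=y^{-\beta_1}v^{\gamma_1}.
\]

\begin{lemma}\label{lem:single}
We have $F\gtrsim\psi_0+\psi_1$ for $t\le0$, $F\lesssim\psi_0$ for $0\le t\le t_3$, and $F\lesssim y^{-\beta_{\lin}}$ for $t\ge t_3$.
\end{lemma}

\begin{proof}
For $\psi_0$ and $\psi_1$, only one term survives in Eq.~\eqref{eq:action}, and Eq.~\eqref{eq:square} gives
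\[
\Lambda\psi_0=-\Big(1+\frac\kappa2\Big)\gamma_0\,\psi_0,\qquad
\Lambda\psi_1=\Big(1+\frac\kappa2\Big)\gamma_1\,\frac wv\,\psi_1.
\]
Since $\gamma_0$ has the sign of $t$ and $\gamma_1>0$, Lemma~\ref{lem:comparison} yields the first two bounds. For $t\ge t_3$, we have $A(\gamma_{\lin})<C(\gamma_{\lin})=t_3-t\le0$. Hence $\Lambda(y^{-\beta_{\lin}}v^{\gamma_{\lin}})\le0$, and the third bound follows because $v^{\gamma_{\lin}}\lesssim1$.
\end{proof}

\section{Mixing two powers}\label{sec:mixing}

We now reverse the first two inequalities of Lemma~\ref{lem:single}, at the cost of an arbitrarily small power of $y$. Limits are taken as $y\to0$, uniformly in $\theta$. Both proofs use the following observation: if $X,Y\ge0$ are bounded, then
\begin{equation}\label{eq:obs}
X^aY^b\to0\ \text{ for some } a,b>0\quad\Longrightarrow\quad X^aY^b\to0\ \text{ for all } a,b>0.
\end{equation}
Indeed, each of these statements is equivalent to $\min(X,Y)\to0$.

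\subsection{Negative moments}
The error of $\psi_0$ in Eq.~\eqref{eq:action} is the term in $v$, which is small near the tip. That of $\psi_1$ is the term in $w$, which is small unless $|\theta|$ is of order $y$ or less. We adjust the powers of $y$ so that each function is negligible in the sum wherever its own error is not small.

\begin{lemma}\label{lem:sum}
For $t<0$ and every $\eps>0$, we have $F\lesssim y^{-2\eps}(\psi_0+\psi_1)$.
\end{lemma}

\begin{proof}
Let $d=\gamma_1-\gamma_0>0$ and $\mu=\max(\beta_1-\beta_0,0)+\eps$. The algebraic Proposition~\ref{pr:order} below gives $\beta_1<\beta_{\tip}$, so that $\beta_1-\beta_0<-2\gamma_0-1<2d$. We may assume that $\eps$ is small, and then $0<\mu<2d$. Put
\[
\Psi_0=y^{-\eps}\psi_0,\qquad
\Psi_1=y^{-\mu}v^d\,\Psi_0=y^{-\max(\beta_0,\beta_1)-2\eps}\,v^{\gamma_1},
\]
and let $\Psi=\Psi_0+\Psi_1$ and $p_j=\Psi_j/\Psi$. Applying Eq.~\eqref{eq:action} to both terms, and using $c\ge1$ and $p_0+p_1=1$, we obtain
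\[
v\,\frac{\Lambda\Psi}\Psi\le-\eps+A(\gamma_0)\,vp_0+C(\gamma_1)\,wp_1.
\]
By the definition of $\Psi_1$ and Eq.~\eqref{eq:vw},
\[
v^dp_0=y^\mu p_1\to0,\qquad w^dp_1=y^{2d-\mu}p_0\to0.
\]
So $vp_0\to0$ and $wp_1\to0$ by \eqref{eq:obs}, and $\Lambda\Psi<0$ near the unit circle. Lemma~\ref{lem:comparison} gives $F\lesssim\Psi$. Finally, $\Psi_1=y^{-2\eps}\max(v^d\psi_0,\psi_1)$, so that $\Psi\lesssim y^{-2\eps}(\psi_0+\psi_1)$.
\end{proof}

\subsection{Positive moments}
Here the second exponent is the reflection $2\gamma_{\lin}-\gamma_0$ of $\gamma_0$, at which $\beta(\gamma)$ takes the same value. It is introduced through an exponential, which keeps the barrier positive for all $\theta$.

\begin{lemma}\label{lem:exp}
For $0\le t<t_3$ and every $\eps>0$, we have $F\gtrsim y^\eps\psi_0$.
\end{lemma}

\begin{proof}
Let $\eta=2(\gamma_{\lin}-\gamma_0)$, which is positive because $t<t_3$. We have $\beta(\gamma_0+\eta)=\beta(\gamma_0)$ by Eq.~\eqref{eq:square}, and Eq.~\eqref{eq:linear} then gives
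\begin{equation}\label{eq:increments}
A(\gamma_0+\eta)-A(\gamma_0)=-\frac\kappa4\,\eta,\qquad
C(\gamma_0+\eta)-C(\gamma_0)=\frac{4+\kappa}4\,\eta.
\end{equation}
Put $\psi=y^\eps\psi_0$ and $h=Kv^\eta$, with $K>0$ to be chosen. As the only second-order term of $\Lambda$ is $\frac\kappa2\partial_\theta^2$, the chain rule reads
\[
\frac{\Lambda(\psi e^{-h})}{\psi e^{-h}}
=\frac{\Lambda\psi}\psi-h\left(\frac{\Lambda(\psi h)}{\psi h}-\frac{\Lambda\psi}\psi\right)+\frac\kappa2\,h_\theta^2 .
\]
Drop the last term, and apply Eq.~\eqref{eq:action} to the powers $\psi$ and $\psi h$. With Eq.~\eqref{eq:increments}, this yields
\[
v\,\frac{\Lambda(\psi e^{-h})}{\psi e^{-h}}
\ge\Big[\eps+A(\gamma_0)\,v+\frac{\kappa\eta K}4\,v^{1+\eta}\Big]-\frac{(4+\kappa)\eta K}4\,v^\eta w .
\]
Fix $K$ so large that the square bracket is at least $\eps/2$ for all $v\ge0$. Since $vw=y^2\to0$, the last term tends to $0$ by \eqref{eq:obs}. Hence $\Lambda(\psi e^{-h})>0$ near the unit circle, and Lemma~\ref{lem:comparison} gives $F\gtrsim\psi e^{-h}\gtrsim\psi$.
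\end{proof}

\begin{remark}
The pointwise bounds of Ref.~\cite{BDZ} lose only a logarithmic factor. The loss of $y^{\eps}$ accepted here has no effect on the spectrum, and it is what allows both error terms to be absorbed so easily.
\end{remark}

\section{Phase transitions}\label{sec:phase}

\subsection{Order of the spectra}
The following comparison, also found in Ref.~\cite{BDZ}, uses only the formulas of Section~3.1.

\begin{proposition}\label{pr:order}
For $t<0$, we have $\beta_1<\beta_{\tip}$. Moreover, $\beta_1-\beta_0$ has the sign of $t_1-t$, and $\beta_{\tip}-\beta_0$ has the sign of $t_2-t$.
\end{proposition}

\begin{proof}
The polynomial $A$ is concave and symmetric about $1/\kappa$, so for $x>1/\kappa$ the difference $\gamma_1-x$ has the sign of $A(x)$. Recall that $\gamma_0<0$ and $A(\gamma_0)=-(1+\kappa/2)\gamma_0$.

For $x=2/\kappa-\gamma_0$, we have $A(x)=A(\gamma_0)>0$. Hence $\gamma_0+\gamma_1>2/\kappa$, and by Eq.~\eqref{eq:spectra},
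\[
\beta_{\tip}-\beta_1=\frac\kappa2(\gamma_0+\gamma_1)-1>0.
\]
For $x=2\gamma_{\lin}-\gamma_0$, Eqs.~\eqref{eq:linear} and \eqref{eq:square} give
\[
A(x)=A(\gamma_0)-\frac\kappa2(\gamma_{\lin}-\gamma_0)=-\frac{4+\kappa}8-\gamma_0,\qquad
\beta_1-\beta_0=\kappa(\gamma_1-\gamma_0)(\gamma_1-x).
\]
Thus $\beta_1-\beta_0$ has the sign of $-(4+\kappa)/8-\gamma_0$, while $\beta_{\tip}-\beta_0=2(-1/2-\gamma_0)$. By Eq.~\eqref{eq:values}, these are the signs of $t_1-t$ and $t_2-t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $J$ be as in \emph{i)} or \emph{ii)}. As $r=e^\rho\to1^+$, $y$ is comparable to $r-1$, and $v$ is comparable to $y^2+\theta^2$ for $|\theta|\le\pi$. Therefore
\begin{equation}\label{eq:integral}
\int_Jv^\gamma\,d\theta=
\begin{cases}
y^{\min(0,\,2\gamma+1)+o(1)}&\text{in case \emph{i)}},\\
y^{o(1)}&\text{in case \emph{ii)}}.
\end{cases}
\end{equation}

\emph{Case $t<0$.} By Lemmas~\ref{lem:single} and \ref{lem:sum}, $F=y^{o(1)}(\psi_0+\psi_1)$ uniformly in $\theta$. Since $\gamma_1>0$, Eq.~\eqref{eq:integral} shows that the limit $\bar\beta_J$ exists, and equals $\max(\beta_0,\beta_{\tip},\beta_1)$ in case \emph{i)} and $\max(\beta_0,\beta_1)$ in case \emph{ii)}. By Proposition~\ref{pr:order}, these are the values stated in the theorem.

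\emph{Case $0\le t<t_3$.} By Lemmas~\ref{lem:single} and \ref{lem:exp}, $F=y^{o(1)}\psi_0$ uniformly in $\theta$. Since $\gamma_0\ge0$, the limit exists and equals $\beta_0$ in both cases.

\emph{Case $t\ge t_3$.} Lemma~\ref{lem:single} gives $\bar\beta_J\le\beta_{\lin}$. By H\"older's inequality, $\log I_J(r,t)$ is convex in $t$. For $0\le t'<t''<t_3$, the previous case therefore implies
\[
\liminf_{r\to1^+}\frac{\log I_J(r,t)}{-\log(r-1)}
\ge\beta_0(t'')+(t-t'')\,\frac{\beta_0(t'')-\beta_0(t')}{t''-t'}.
\]
As $t',t''\to t_3$, the right-hand side tends to $\beta_0(t_3)+(t-t_3)\beta_0'(t_3)$. This equals $\beta_{\lin}(t)$, because $\gamma_0$ is smooth at $t_3$ and $\beta_0-\beta_{\lin}=\kappa(\gamma_0-\gamma_{\lin})^2$ vanishes to second order there. The proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{BDZ}
D.~Beliaev, B.~Duplantier, and M.~Zinsmeister.
Integral means spectrum of whole-plane SLE.
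\emph{Comm. Math. Phys.}, 353(1):119--133, 2017. arXiv:1605.03112.

\bibitem{BS}
D.~Beliaev and S.~Smirnov.
Harmonic measure and SLE.
\emph{Comm. Math. Phys.}, 290(2):577--595, 2009.

\bibitem{Duplantier}
B.~Duplantier.
Conformally invariant fractals and potential theory.
\emph{Phys. Rev. Lett.}, 84(7):1363--1367, 2000.

\bibitem{DHLZ}
B.~Duplantier, X.~H. Ho, T.~B. Le, and M.~Zinsmeister.
Logarithmic coefficients and generalized multifractality of whole-plane SLE.
\emph{Comm. Math. Phys.}, 359(3):823--868, 2018.

\bibitem{DNNZ}
B.~Duplantier, T.~P.~C. Nguyen, T.~T.~N. Nguyen, and M.~Zinsmeister.
The coefficient problem and multifractality of whole-plane SLE \& LLE.
\emph{Ann. Henri Poincar\'e}, 16(6):1311--1395, 2015.

\bibitem{Duren}
P.~L. Duren.
\emph{Univalent Functions}.
Springer, New York, 1983.

\bibitem{GMS}
E.~Gwynne, J.~Miller, and X.~Sun.
Almost sure multifractal spectrum of Schramm--Loewner evolution.
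\emph{Duke Math. J.}, 167(6):1099--1237, 2018.

\bibitem{Hastings}
M.~B. Hastings.
Exact multifractal spectra for arbitrary Laplacian random walks.
\emph{Phys. Rev. Lett.}, 88:055506, 2002.

\bibitem{Ho}
X.~H. Ho.
Generalized integral means spectrum of SLE.
arXiv:2203.10782, 2022.

\bibitem{JVL}
F.~Johansson Viklund and G.~F. Lawler.
Almost sure multifractal spectrum for the tip of an SLE curve.
\emph{Acta Math.}, 209(2):265--322, 2012.

\bibitem{Lawler05}
G.~F. Lawler.
\emph{Conformally Invariant Processes in the Plane}.
American Mathematical Society, Providence, RI, 2005.

\bibitem{Lawler07}
G.~F. Lawler.
Dimension and natural parametrization for SLE curves.
arXiv:0712.3263, 2007.

\bibitem{LY}
I.~Loutsenko and O.~Yermolayeva.
Average harmonic spectrum of the whole-plane SLE.
\emph{J. Stat. Mech.}, P04007, 2013.

\bibitem{RS}
S.~Rohde and O.~Schramm.
Basic properties of SLE.
\emph{Ann. of Math. (2)}, 161(2):883--924, 2005.

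\bibitem{Schramm}
O.~Schramm.
Scaling limits of loop-erased random walks and uniform spanning trees.
\emph{Israel J. Math.}, 118:221--288, 2000.

\end{thebibliography}

\end{document}
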